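# Spanning a Polygon in ℝ³ with (25/24)n² Triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hass and Lagarias proved that a closed polygon with $n$ edges embedded in $\mathbb R^3$ bounds an embedded oriented surface with at most $7n^2$ triangles, and that $\frac12n^2-O(n)$ triangles are sometimes necessary. We lower the upper bound to $\frac{25}{24}n^2+o(n^2)$, with no general position hypothesis. For polygons in which few pairs of edges come close together we obtain $\frac23n^2+o(n^2)$. The proof separates as many crossings as possible by a bounded number of planes, and shows that the remaining crossings behave like those between the two rulings of a quadric. Thus the asymptotic discrete isoperimetric constant lies between $1/2$ and $25/24$.

## 1. Introduction

Let $P$ be a closed polygon with $n$ edges embedded in $\mathbb R^3$. Let $t(P)$ be the least number of triangles in an embedded oriented triangulated PL surface whose boundary is a subdivision of $P$. The genus is unrestricted. This matters, since a spanning disk of an unknotted polygon may need exponentially many triangles [7].

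Hass and Lagarias [6] triangulated Seifert's surface [9] and obtained $t(P)\le7n^2$. They also found torus knots with $t(P)\ge\frac12n^2-3n+5$, and asked for the optimal constant. We know of no published improvement of these bounds. Our main result is the following.

**Theorem 1.1.** *For every $\varepsilon>0$ and all sufficiently large $n$, every closed polygon $P$ with $n$ edges embedded in $\mathbb R^3$ satisfies*
$$t(P)\le\left(\tfrac{25}{24}+\varepsilon\right)n^2 .$$

The constant drops further if edges seldom come close to each other.

**Theorem 1.2.** *Let $P_n$ be embedded polygons with $n$ edges in the unit ball. Suppose that for each $\varepsilon>0$ there is $\rho>0$ such that, for large $n$, at most $\varepsilon n^2$ pairs of edges of $P_n$ are within distance $\rho$. Then $t(P_n)\le\frac23n^2+o(n^2)$.*

In §2 we record two facts about cuttings. In §3 we convert a suitable 2-chain bounded by $P$ into a surface. This costs $7$ triangles for each clasp and $8/3$ for each passage of $P$ through a sheet. The gluing follows the deformation theorem of Federer and Fleming [3], and the constant $8/3$ uses Fisk's three-coloring argument [4].

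In §4 we study crossings that cannot be separated by planes. Their model is Chazelle's configuration of lines near a hyperbolic paraboloid [1]. Separation of pairs of lines by planes was also studied by Rubin [8], who found a plane separating a positive fraction of the pairs in any monotone sequence of lines. Our greedy choice of planes is in the spirit of weak regularity [5].

In §5 we construct the chain. It approximates a sum of the $n$ planes spanned by consecutive edges, with weights $\pm\frac14$ on the four sectors of each plane. This sum, a relative of the Brianchon–Gram formula, has boundary $P$, and a generic line crosses it with total weight $n/4$.

The *asymptotic discrete isoperimetric constant* of [6] is $\gamma=\limsup_n\max_Pt(P)/n^2$. Theorem 1.1 and the torus knots give
$$\tfrac12\le\gamma\le\tfrac{25}{24}.$$
We do not determine $\gamma$.

## 2. Cuttings

Orient $P$. We may assume that consecutive edges are not collinear, since restoring a deleted vertex costs at most one triangle. Let $L_e$ be the line of the edge $e$, and $\Pi_v$ the plane of the two edges at the vertex $v$. Choose a generic vertical direction, and let $H_e$ be the vertical plane through $L_e$. Then $P$ has a regular projection, distinct lines $L_e$ have distinct projections, and a vertical line meeting three distinct lines $L_e$ passes through a point common to them.

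Throughout, $n$ is large. *Bounded* means bounded independently of $n$ and $P$. Constants in $O(\cdot)$ are absolute, while those in $O_*(\cdot)$ may depend on parameters fixed earlier.

An *arrangement* is the decomposition of a box around $P$ into open convex *cells* by a bounded number of planes, including the faces of the box. These planes are in general position with respect to all earlier data. The vertical ones cut the box into *columns*. The $O_*(n)$ points where $P$ meets the planes are *punctures*. Chains are polyhedral and integral, and we regard a piecewise constant integer function as a 3-chain.

**Lemma 2.1.** *For each $\eta>0$ there is a bounded family of vertical planes in general position such that each closed column meets at most $\eta n$ edges.*

**Proof.** Work in the projection, and put $m=\lceil\eta n/10\rceil$. Cut the plane into boundedly many generic parallel slabs, each containing at most $m^2$ crossings and $m$ vertices. Order the edges spanning a slab along each of its two sides. For each $i$, join the gaps following the $(im)$-th edges by a segment.

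This segment is crossed by the same number $j$ of spanning edges in each direction. They produce $j^2$ crossings, so $j\le m$. Each resulting trapezoid therefore meets at most $7m$ edges. Extend the segments to lines. ∎

For a closed segment $s$ and a closed convex set $K$, put $\operatorname{var}_s(K)=0$ if they are disjoint. Otherwise let $\operatorname{var}_s(K)$ be the number of endpoints of $s$ outside $K$.

**Lemma 2.2.** *Consider $O_*(n)$ convex polytopes in the box, each with boundedly many facets, and let $\eta>0$. Each of them, $K$, contains a convex polytope $K'$, possibly empty, drawn from a list of bounded length, such that every point lies in $K\setminus K'$ for at most $\eta n$ of the polytopes. If all the $K$ are vertical prisms, the $K'$ can be taken to be vertical prisms. Moreover,*
$$\operatorname{var}_s(K')\le\operatorname{var}_s(K)+\#\{\text{endpoints of }s\text{ in }K\setminus K'\}.\tag{2.1}$$

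**Proof.** The cutting lemma [2] says that, given $m$ hyperplanes in $\mathbb R^d$, space can be divided into $O(r^d)$ possibly unbounded simplices, the interior of each meeting at most $m/r$ of the hyperplanes. Apply it to the facet planes, with $r$ large, and intersect the simplices with the box. Let $V$ be the resulting vertex set, and put $K'=\operatorname{conv}(V\cap K)$.

Suppose that $p\in K$ and that no facet plane of $K$ crosses a chosen piece containing $p$. Then the smallest face of that piece containing $p$ lies in $K$, so $p\in K'$. For prisms use $d=2$. Inequality (2.1) follows from $K'\subset K$. ∎

We call $K'$ the *rounding* of $K$. When adding its facets to an arrangement, we first enlarge it very slightly to a polytope in general position. For any prescribed finite set of segments $s$, the boundary is then crossed exactly $\operatorname{var}_s(K')$ times.

## 3. Surface Construction

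Let $e^\uparrow$ and $e^\downarrow$ be the closed vertical half-strips above and below $e$, oriented so that $e$ occurs positively in their boundaries. A *curtain chain* on an arrangement is a 2-chain $H+S$ with boundary $P$ such that:

- $S$ lies in the planes of the arrangement and has multiplicities $O_*(n)$;
- in each cell $\sigma$, the chain $H$ is a sum of *curtains* $e^\uparrow\cap\sigma$ or $e^\downarrow\cap\sigma$, at most one for each edge $e$.

A crossing of $P$ is a *clasp* if its two points lie in one cell, in which the lower edge has its upward curtain and the upper edge has its downward curtain. Any other crossing is *bad* if curtains of its two edges meet in some cell. The *flux* at a puncture is the largest absolute multiplicity of $S$ near it.

**Proposition 3.1.** *If a curtain chain has $X$ clasps, $Y$ bad crossings and total flux $N$, then*
$$t(P)\le7X+\tfrac83N+O(Y)+o(n^2).$$
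*The last term depends only on the bounds for the number of planes and for the multiplicities.*

We need two lemmas. The *mass* of a simplicial chain is the sum of the absolute values of its coefficients. A vertex is *regular* if its triangles have coefficients $\pm1$ and its link is a simple path or cycle.

**Lemma 3.2.** *Suppose that a 2-chain of mass $m$ on a geometric simplicial complex in $\mathbb R^3$ has a subdivision of $P$ as boundary. Let $m_0$ be the mass of the triangles having a nonregular vertex. Then $t(P)\le m+O(m_0)$.*

**Proof.** Replace each triangle of multiplicity $k\ge2$ by $k$ cones over its boundary, with distinct apexes on a short normal segment through its centroid.

If an edge lies in three or more triangles, then two cyclically adjacent ones induce opposite orientations on it. Split these two at the midpoint of the edge, and push the new vertex slightly along the bisector of the empty wedge between them. This adds two triangles and removes two from the edge. After $O(m_0)$ such moves, every link is a disjoint union of cycles and at most one path.

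If a link is disconnected, surround its vertex by a tiny tetrahedron. Some cycle of the link bounds a disk on the tetrahedron that misses the other components. Replace the tip of the cone over this cycle by that disk, and repeat with smaller tetrahedra. The cost is linear in the lengths of the cycles, hence $O(m_0)$ in all. The result is an embedded surface, oriented by the chain. ∎

Now let $\Delta$ be a triangle with a corner $c$, crossed transversally by $P$ at $k\ge1$ interior points $p_1,\dots,p_k$. Take a slightly smaller homothetic triangle $\Delta_0$ in its interior. Its corner $b$ corresponding to $c$ is chosen collinear with no two of the $p_i$.

A *lens* is the convex hull of $\Delta$ and the two translates of $\Delta_0$ by $\pm h$ in the normal direction. Let $b^\pm$ be the translates of $b$. For small $h$, the edge through $p_i$ meets the two translates in points $p_i^\pm$.

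**Lemma 3.3.** *For each integer $M$, a sufficiently thin lens contains a simplicial chain whose boundary is $M\,\partial\Delta$ plus the $k$ loops $c\,b^-p_i^-p_i^+b^+c$, oriented along $P$. Its mass is at most $\frac83k|M|+O(|M|+k^2)$. All but $O(|M|+k^2)$ of the mass is on triangles whose vertices are regular and interior to the lens.*

**Proof.** We may take $M\ge0$. In this proof, height refers to the normal direction. Rescale it so that the lens extends from $-k$ to $M+k+1$. As $h\to0$ the edges become vertical. A geometric simplicial complex stays embedded under small motions of its vertices, so we may assume that they are vertical.

Number the $p_i$ in angular order about $b$, and let $p_0,p_{k+1}$ be the other corners of $\Delta_0$. Triangulate $\Delta$ using:

- the $k+1$ triangles $bp_ip_{i+1}$;
- $k$ triangles filling the simple polygon $p_0p_1\cdots p_{k+1}$;
- six triangles filling $\Delta\setminus\Delta_0$, two of which are $cbp_0$ and $cbp_{k+1}$.

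A triangulated polygon is three-colorable, so some $k/3$ or more of $p_1,\dots,p_k$ are pairwise nonadjacent. Call these vertices and the corners of $\Delta$ *fixed*. For a vertex $v$, let $v(j)$ be the point over $v$ at height $j$, or at height $(M+1)/2$ if $v$ is fixed. As exceptions, put $p_i(0)=p_i^-$ and $p_i(M+1)=p_i^+$ for $1\le i\le k$.

Choose integers with $s_0=0$ and $s_i-s_{i-1}=\pm1$. For $1\le j\le M$, lift every triangle using the vertices $v(j)$, except that $b$ is lifted to $b(j+s_i)$ in $bp_ip_{i+1}$. In $cbp_0$ and $cbp_{k+1}$ use the shifts $s_0$ and $s_k$. Add those of the vertical triangles
$$\bigl[p_i(j),\ p_i(j+1),\ b(j+\max(s_{i-1},s_i))\bigr],\qquad 1\le i\le k,\quad0\le j\le M,$$
that are nondegenerate. They join the lifts on the two sides of $bp_i$. The two choices of $s_i-s_{i-1}$ induce opposite directions on $p_i^-p_i^+$, and we take the one that agrees with $P$.

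Heights are nondecreasing in $j$, and each edge not on $\partial\Delta$ has an endpoint that is not fixed. Hence the lifts are stacked in order and form a simplicial complex. For $1\le i\le k$ and $1\le j\le M$, the link of $p_i(j)$ is a path. It winds once, or $M$ times if $p_i$ is fixed. The links of $p_0(j)$, of $p_{k+1}(j)$, and of $b(m)$ for $k<m<M-k$ are cycles.

The unwanted boundary edges join $p_i^\pm$ or $c$ to points $b(m)$ within $O(k)$ of the top or bottom. Move them to $b^\pm$ using the vertical triangles $[p_i^\pm,b(m),b(m+1)]$ and $[c,b(m),b(m+1)]$. This adds mass $O(k^2)$.

Each level has $2k+7$ lifted triangles and, apart from the first and last, at most $2k/3$ vertical ones. This gives the stated counts. ∎

**Proof of Proposition 3.1.**

(1) *Shortening the curtains.* Refine the columns by Lemma 2.1, with parameter $\eta$. Call an edge exceptional in a column if it ends there or crosses a nonvertical plane there. There are $O_*(n)$ such incidences, with a constant independent of $\eta$.

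A nonexceptional edge $e$ meets at most one cell of the column. A curtain of $e$ in any other cell $\tau$ is the full section $H_e\cap\tau$. Remove it by adding $\pm\partial((1_K-1_{K'})1_\tau)$. Here $K$ is one side of $H_e$, and $K'$ is its vertical rounding, with a much smaller parameter.

The removed curtains were pierced by $P$ at most $2Y$ times. By Lemma 2.2, the flux grows by at most $2Y$ plus an arbitrarily small multiple of $n^2$. Each bad crossing now gives an intersection of curtains in at most one cell, apart from $O_*(\eta n^2)$ intersections involving exceptional edges. Let $Y'\le Y+O_*(\eta n^2)$ be the total number of these bad intersections.

(2) *Inside the cells.* Use Lemma 2.1, with a new parameter $\eta'$, to triangulate the faces of the arrangement generically so that each triangle meets at most $\eta'n$ of the strips $e^\uparrow\cup e^\downarrow$. Shrink every cell slightly toward an interior point. Let $H'$ be the part of $H$ in the shrunken cells.

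Along each curtain, group the clasps into runs not interrupted by a bad intersection or by a corner of the curtain. Enclose the vertical segments of each run in a trapezoid, called a *panel*, which has one side on $P$ and is otherwise interior to the curtain. There are $O(Y')+O_*(n)$ panels, and the rest of $H'$ can be triangulated with $O(Y')+O_*(n)$ triangles.

Let $pq$ be the segment of a clasp, with $p$ on the lower edge $e$ and $q$ on the upper edge $f$. Let $x$ be the next clasp point or panel corner along $f$, and choose $p'\in e$ very near $p$. Add the boundary of the tetrahedron $pp'qx$, with the sign that cancels $pqx$ from the curtain of $f$. For $p'$ on the appropriate side of $p$, this also cancels $pp'q$ from the curtain of $e$. The links of $p$, $p'$ and $q$ become simple paths.

A panel with $k$ clasps on a lower edge is now a polygon with $3k+4$ vertices, and takes $3k+2$ triangles. A panel on an upper edge had a triangulation with $3k+2$ triangles, including the $k$ triangles $pqx$, and each of these has been replaced by two. So the panels use $7X+O(Y')+O_*(n)$ triangles, all with regular vertices.

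(3) *Between the cells.* The space removed by shrinking consists of convex frusta, one on each side of each face triangle $\Delta$ within the box. Subdivide the cycle $Z=P-\partial H'$ along the frusta. Each contains $O(\eta'n)$ of its segments. These are traces of curtains and short pieces of $P$.

Choose a vertex of every edge and triangle of the face triangulation. For a vertex $p$ of $Z$, let $c(p)$ be the chosen vertex of the smallest simplex containing the radial projection of $p$. Replacing each segment $pq$ by $c(p)c(q)$ gives a cycle $c(Z)$ in the 1-skeleton.

Project $H+S-H'$ radially onto the faces. For each projected segment $pq$, subtract the planar chain bounded by $p\,q\,c(q)\,c(p)$. The result has boundary $c(Z)$, so it has the form $\sum M_\Delta\Delta$. Its multiplicities differ from those of $S$ by $O(\eta'n)$. Hence, if $\Delta$ has $k_\Delta$ punctures,
$$\sum k_\Delta|M_\Delta|\le(\text{total flux})+O_*(\eta'n^2),\qquad\sum k_\Delta^2=O_*(\eta'n^2).$$
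Also $\sum|M_\Delta|=O_*(n)$ once $\eta'$ is fixed. For each punctured $\Delta$, replace $M_\Delta\Delta$ by the chain of Lemma 3.3, with $c$ the chosen vertex.

What remains to be spanned is a sum of cycles, one in each frustum. Such a cycle consists of traces, noncrossing segments $p\,c(p)$ in the side walls, edges of $\Delta$, paths $p_i^\pm b^\pm c$, and $k_\Delta$ pieces of $P$. Cone it from a generic interior point of the frustum, chosen before the thickness of the lens.

The frustum minus the lens is star-shaped from this point, and all the segments except the pieces of $P$ lie on its boundary. So two cone triangles cross only if two traces cross, or if one of the triangles is based on a piece of $P$. After subdivision along these intersections, the cones have total mass $O(Y')+O_*(\eta'n^2)+O_*(n)$.

Together the pieces form a simplicial chain with boundary $P$. The terms $7X$ and $\frac83\sum k_\Delta|M_\Delta|$ count triangles with regular vertices. Apply Lemma 3.2, and take the successive parameters small. ∎

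## 4. Inseparable Crossings

Fix a sequence of polygons with $n\to\infty$. A statement holds for *almost all* $k$-tuples of a given kind if it fails for $o(n^k)$ of them.

Call $ef$ a *crossing pair* if the projections of the full lines $L_e$ and $L_f$ cross. Let $p_{ef}\in L_e$ and $p_{fe}\in L_f$ be the points over the crossing, and let $s_{ef}$ be the closed segment between them. It may be a single point.

A family of $O(n^2)$ sets is *stable* if every plane meets only $o(n^2)$ of them, uniformly in the plane.

**Lemma 4.1.** *After passing to a subsequence, one can designate some crossing pairs as* tight *so that:*

*(a) the segments of the tight pairs form a stable family;*

*(b) for each $\varepsilon>0$, boundedly many nonvertical planes meet all but $\varepsilon n^2$ of the other segments.*

**Proof.** Choose nonvertical planes successively, each meeting as many new segments as possible. Say the $j$-th meets $a_j(n)n^2$ new ones. Pass to a subsequence on which $a_j(n)\to a_j$ for every $j$. Let $k(n)\to\infty$ so slowly that $\sum_{j\le k(n)}a_j(n)\to\sum_ja_j$. Call a pair tight if the first $k(n)$ planes miss its segment. Then (b) holds, and a nonvertical plane meets at most $n^2/k(n)$ tight segments.

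The segments on one vertical line have a common point. So a vertical line met by $m$ of the $L_e$ carries at most $\min(m^2,n^2/k(n))\le mn/\sqrt{k(n)}$ tight pairs among them. Sum this over a vertical plane, for the lines not contained in it. The lines contained in it all coincide, and one nonvertical plane meets all their segments. This proves (a). ∎

We often use (a) in the following form: in almost all tuples containing a tight pair $ef$, a plane determined by the other entries misses $s_{ef}$. Let $\Gamma(e)$ be the set of edges tight with $e$.

**Lemma 4.2.** *Choose any nonvertical planes $\Pi_e\supset L_e$. For almost all tight $(e,f)$, the line $L_f$ meets $\Pi_e$ in a single point $q_{fe}$. Furthermore:*

*(a) $p_{fg}\notin[p_{fe},q_{fe}]$ for almost all $(e,f,g)$ with $e,g\in\Gamma(f)$;*

*(b) if boundedly many points are marked on each $L_f$, then almost all the segments $[p_{fe},q_{fe}]$ contain no mark;*

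*(c) the triangles $p_{ef}p_{fe}q_{fe}$ form a stable family.*

*These statements are uniform in the choices.*

**Proof.** Let $F_e$ denote height above $\Pi_e$. We claim that only $o(n^3)$ triples with $e,g\in\Gamma(f)$ have $F_e(p_{fg})$ weakly between $0$ and $F_e(p_{fe})$.

Suppose otherwise. By stability we may discard the triples with $p_{fg}\in\Pi_e\cup H_e$. By symmetry we may then assume that $F_e(p_{fe})\le F_e(p_{fg})<0$ and that $p_{fg}$ follows $p_{fe}$ along $L_f$. For some $c>0$, there are $\Omega(n^2)$ pairs $(e,f)$ having at least $cn$ such $g$.

Divide each $\Gamma(f)$ into consecutive blocks of size about $cn/2$. For each of these pairs, $F_e$ is negative on $L_f$ throughout the block of $e$. By convexity there are $\Omega(n^4)$ tuples $(e_1,e_2,e_3,f)$ in which the $e_i$ come in order in one block and each $(e_i,f)$ is such a pair. Each $L_{e_i}$ passes above $L_f$. By stability we may assume that $s_{e_1f}$ and $s_{e_3f}$ lie strictly below $\Pi_{e_2}$.

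By convexity and the Erdős–Szekeres theorem, there are $\Omega(n^6)$ ways to take three such edges $f_1,f_2,f_3$ for the same $e_1,e_2,e_3$, with $f_2$ in the middle along both $L_{e_1}$ and $L_{e_3}$. Let $K$ be the convex hull of the four points $p_{e_if_j}$ with $i,j\in\{1,3\}$. It lies strictly below $\Pi_{e_2}$, so it misses $p_{e_2f_2}$. But it contains the chord $p_{e_1f_2}p_{e_3f_2}$, which runs above $L_{f_2}$ and therefore meets $s_{e_2f_2}$. So $s_{e_2f_2}$ meets one of at most four planes determined by $e_1,e_3,f_1,f_3$. This contradicts stability and proves the claim.

If $F_e$ is constant on $L_f$ for $m$ edges $e\in\Gamma(f)$, these give $m^2$ triples of the kind counted in the claim. Hence $q_{fe}$ almost always exists, and (a) follows. Likewise, $m$ segments $[p_{fe},q_{fe}]$ through one mark give $\Omega(m^2)$ such triples, which proves (b). For (c), mark the point where a given plane crosses each $L_f$. ∎

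Give each nonvertical plane through $L_e$ its *slope* in the horizontal direction perpendicular to $e$ and pointing left. For $p\notin H_e$, let $\theta_e(p)$ be the slope of the plane through $L_e$ and $p$. Along $L_f$ this is a fractional linear function. Write $\theta_e(f)$ for its value at infinity.

Apply Lemma 4.2(a) and stability to the planes with any prescribed slopes $t_e$. For almost all $(e,f,g)$ with $e,g\in\Gamma(f)$, we find that
$$\theta_e-t_e\ \text{ has, throughout }s_{fg},\text{ the nonzero sign of }\ \theta_e(f)-t_e.\tag{4.1}$$

Take for $t_e$ each of $R$ quantiles of the numbers $\theta_e(f)$, and let $R\to\infty$ slowly. For almost all $(e,g,f,f')$ with $f,f'\in\Gamma(e)\cap\Gamma(g)$, it follows that
$$\theta_e(f),\ \theta_e(f')\ \text{ are in the same strict order as }\ \theta_e(p_{gf}),\ \theta_e(p_{gf'}).\tag{4.2}$$

The next lemma mirrors the fact that the tangent plane of a quadric turns in opposite senses along its two rulings.

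**Lemma 4.3.** *There are signs $\omega(e)=\pm1$ with the following properties.*

*(a) For almost all $(e,f_1,f_2,f_3)$ with the $f_i\in\Gamma(e)$ in order along $L_e$, the slopes $\theta_e(f_i)$ are in increasing cyclic order if $\omega(e)=1$, and in decreasing cyclic order otherwise.*

*(b) Almost all tight pairs have $\omega(e)=-\omega(f)$.*

**Proof.** Consider $e$ together with six members of $\Gamma(e)$. For all but $O(cn^7)$ such tuples, at least $cn$ edges $g$ are tight with the same six in the same order. Letting $c\to0$ slowly, we can almost always choose $g$ so that (4.2) holds for all pairs among the six.

A nonconstant fractional linear function either preserves all cyclic orders or reverses them all. So two triples in $\Gamma(e)$ almost always give the same sign, and (a) holds with the majority sign. Reversing $L_e$ does not affect this sign.

Suppose that (b) fails. By convexity and Ramsey's theorem, there are $\Omega(n^6)$ tuples $e_1,e_2,e_3,f_1,f_2,f_3$ with equal signs and all $e_if_j$ tight, which project to a grid. This means that, for suitable orientations, each $f_j$ crosses $e_1,e_2,e_3$ in order from right to left, and each $e_i$ crosses $f_1,f_2,f_3$ in order. Let $m_{ij}$ be the midpoint of $s_{e_if_j}$. The diagonals $m_{11}m_{33}$ and $m_{13}m_{31}$ cross in projection.

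Say the common sign is $+1$; the other case is symmetric. For almost all these tuples, (a) and (4.2) with $g=e_1$ show that $\theta_{e_2}(f_j)$ increases with $j$. By (4.1), the plane through $L_{e_2}$ with slope $\theta_{e_2}(f_2)$ then has $m_{11},m_{33}$ above it and $m_{13},m_{31}$ below it. So the first diagonal passes over the second.

The same argument applies to $f_2$. Since the $e_i$ cross $f_2$ from left to right, it gives the opposite conclusion. This is a contradiction. ∎

Let $v$ be a vertex with edges $e,e'$. Let $B_v$ be the set of edges tight with both, and $O_v$ the set tight with exactly one. For $f\in B_v$, call the segment $p_{ef}p_{e'f}\subset\Pi_v$ a *crosscut*. The crosscuts form a stable family, by Lemma 4.2(c) applied with the planes $\Pi_v$.

The lines $L_e,L_{e'}$ divide $\Pi_v$ into two closed double wedges. If the crosscuts of $f$ and $f'$ lie in adjacent sectors, then one of $H_f,H_{f'}$ meets the other crosscut. By stability, we can therefore choose for each $v$ a double wedge $D_v$ so that almost all crosscuts lie in their $D_v$.

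Let $I_v$ consist of the edges outside $B_v\cup O_v$ that meet $D_v\setminus\{v\}$. Let $Z_v$ consist of all remaining edges. For a tight pair $ef$, let $J(e,f)$ be the union of $\Gamma(e)$ with the sets $B_v\cup O_v\cup I_v$, taken over the endpoints $v$ of $e$ for which $f\in B_v$.

**Lemma 4.4.** *Only $o(n^3)$ triples have $ef$ tight and $g\in J(e,f)\cap J(f,e)$.*

**Proof.** For each $g$, choose $R$ thresholds so that each open interval they determine contains at most $n^2/R$ of the values $\theta_g(p_{ef})$. Almost always, $\theta_g$ stays in one interval on $s_{ef}$ and the crosscuts attached to it.

Fix one of the boundedly many possible reasons for $g\in J(e,f)$. We claim that this interval is then almost always determined by $g$ and $e$.

- If $g\in\Gamma(e)$, it contains $\theta_g(e)$, by (4.1).
- If $f\in B_v$ and $g\in\Gamma(e')$, it contains $\theta_g(e')$.
- If $f\in B_v$ and $g\in I_v$, it contains $\theta_g(v)$. Indeed, the line joining $v$ to a point of $g\cap D_v$ meets every crosscut in $D_v$.

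Similarly, the interval is determined by $g$ and $f$. So for fixed $g$, the remaining pairs in the $j$-th interval lie in a product $E_j\times F_j$, where the $E_j$ are disjoint and so are the $F_j$. Their number is at most
$$\sum_j\min\bigl(|E_j||F_j|,\ n^2/R\bigr)\le\frac n{\sqrt R}\sum_j\sqrt{|E_j||F_j|}\le\frac{n^2}{\sqrt R}.$$
Let $R\to\infty$. ∎

Let $x_v,w_v,y_v,z_v$ be the sizes of $B_v,O_v,I_v,Z_v$ divided by $n$. Let $Tn^2$ be the number of unordered tight pairs, and put
$$L=\frac1n\sum_v\min(2x_v,\ 1-2z_v).$$

**Lemma 4.5.** $5T+4L\le\frac94+o(1)$.

**Proof.** Let the two sign classes have proportions $a_1=\frac12-\xi$ and $a_2=\frac12+\xi$, with $\xi\ge0$. By Lemma 4.3 we may ignore tight pairs within a class. Put $\gamma_1=\frac56+10\xi^2$ and $\gamma_2=\frac56$. Define
$$\rho_i(z)=\max\Bigl(0,\ 8-\frac{2\gamma_i}{1-2z}\Bigr)\quad\text{for }z<\tfrac12,$$
and $\rho_i(z)=0$ otherwise. These functions are nonincreasing, uniformly Lipschitz, and at most $19/3$. They satisfy
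$$4\min(2x,1-2z)\le\gamma_i+x\rho_i(z),\tag{4.3}$$
$$\tfrac52d+d\rho_i(d)\le\tfrac52a_i+\tfrac56\qquad(0\le d\le a_i).\tag{4.4}$$

For (4.3) it suffices to check the case $2x=1-2z$. In (4.4) we may assume $\rho_i(d)>0$. The arithmetic–geometric mean inequality then bounds the left side by $(\sqrt{21/4}-\sqrt{\gamma_i})^2$. Both cases of (4.4) now follow from
$$\sqrt{\tfrac56+10\xi^2}+\sqrt{\tfrac{25}{12}-\tfrac52\xi}\ \ge\ (0.85+1.1\xi)+(1.443-1.1\xi)\ >\ \sqrt{21/4},$$
taking $\xi=0$ in this inequality when $i=2$. The first root is estimated by Cauchy–Schwarz, and the second by concavity on $[0,\frac12]$.

Fix $\zeta>0$. Call $v$ *heavy* if its edges lie in one class and $z_v<\frac12-\zeta$. The other vertices contribute at most $2\zeta+o(1)$ to $L$. Give each of the $2n$ ends of edges weight $1/(2n)$. An end is heavy if its vertex is, and *light* otherwise. Let $b_i$ be the weight of the heavy ends in class $i$, and put $g_i=a_i-b_i$.

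Write $d_f=|\Gamma(f)|/n$. By Lemma 4.4, $d_f\le z_v+o(1)$ for almost all $(v,f)$ with $f\in B_v$. So by (4.3), up to an average error $o(1)$, the term $4\min(2x_v,1-2z_v)$ of a heavy vertex of class $i$ is at most
$$\gamma_i+\frac1n\sum_{f\in B_v}\rho_i(d_f).$$
We now distribute these sums, together with $5T$, over pairs of ends.

Let $u,v$ be heavy vertices in opposite classes. If three of their four pairs of edges are tight, then an edge of $u$ lies in $B_v$ and an edge of $v$ lies in $B_u$. Lemma 4.4 then almost always gives $z_u+z_v\ge1-o(1)$, which is impossible. So almost always at most two pairs are tight, and at most one $\rho$-term occurs. The contribution per unit weight is at most $5\cdot\frac24+\frac12\cdot\frac{19}3=\frac{17}3$.

Next consider a light end of an edge $f$ in the class opposite to $i$. Charge to it its tight pairs with heavy ends, half of its tight pairs with light ends, and its $\rho$-terms. By (4.4) the charge is at most
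$$\tfrac52b_i+\tfrac52d_f+d_f\rho_i(d_f)\le5b_i+\tfrac52g_i+\tfrac56.$$

Summing, and omitting errors $O(\zeta)+o(1)$, we obtain
$$\begin{aligned}5T+4L&\le\tfrac{17}3b_1b_2+5(b_1g_2+g_1b_2+g_1g_2)+\tfrac56(g_1+g_2)+\gamma_1b_1+\gamma_2b_2\\&\le\tfrac{17}3\bigl(\tfrac14-\xi^2\bigr)+\tfrac56+5\xi^2\ \le\ \tfrac94.\end{aligned}$$
Let $\zeta\to0$. ∎

## 5. Upper Bound

We keep the notation of §4. Let $T_0n^2\le Tn^2$ be the number of tight pairs that are crossings of $P$ itself.

**Proposition 5.1.** *For each $\varepsilon>0$ and all large $n$ in the subsequence, $P$ has a curtain chain with*
$$X\le\tfrac12T_0n^2+O(\varepsilon n^2),\qquad Y=O(\varepsilon n^2),$$
$$N\le\frac n4\sum_v\min(1-w_v,\ 2y_v+w_v)+O(\varepsilon n^2).$$

**Proof.**

(1) *The arrangement.* Take the planes of Lemma 4.1(b). Replace each by two nearby parallel planes, so that the segments of positive length that it met are now crossed in their interiors. A star will denote upward translation by a very small $\delta>0$. Add the translates of the original planes by $\delta/2$, and the faces of the box. Perturb the family into general position and call it $\mathcal H$.

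Apart from $O(\varepsilon n^2)$ exceptions, a crossing pair $ef$ that is not tight has this property:

**(A)** $\mathcal H$ strictly separates $p_{fe}$ from $p_{ef}^*$. If $p_{fe}\ne p_{ef}$, it separates $p_{fe}$ from the whole segment $p_{ef}p_{ef}^*$.

We take $\delta$ so small that no edge meets any $L_e^*$, and that an edge meeting $D_v^*$ also meets $D_v$. By compactness, the triangles of Lemma 4.2(c), formed with the planes $\Pi_v$, have convex neighborhoods $U_{vef}$ that still form a stable family. We also require that $U_{vef}$ contain $p_{ef}^*$ and $L_f\cap\Pi_v^*$.

Next we add vertical planes so that the following holds, again with $O(\varepsilon n^2)$ exceptions.

**(B)** If $v$ has edges $e,e'$ and $f\in\Gamma(e)\setminus\Gamma(e')$, then $L_{e'}^*$ misses the cell containing $p_{ef}$.

We use a sampling fact. Suppose that each $\Gamma(e)$ is divided into boundedly many groups, and choose $R$ edges at random. In expectation, all but $O_*(n^2/R)+o(n^2)$ tight pairs $(e,f)$ have sampled members of the group of $f$ strictly on both sides of $p_{ef}$ along $L_e$. Ties are negligible by stability.

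First group by the intervals into which $\mathcal H$ cuts each line, and add the planes $H_g$ of a large sample. With few exceptions, $L_f$ now crosses no plane of $\mathcal H$ in the column of $s_{ef}$. Let $\sigma_0$ be the cell containing $s_{ef}$. If $H_f$ meets the chord $L_{e'}^*\cap\overline{\sigma_0}$, then $e'f$ is an exception to (A).

Otherwise the chord, if nonempty, lies on one side of $H_f$. Group these $f$ by $\sigma_0$, and by whether that side contains the earlier or the later part of $L_e$. Take a second sample. A sampled member $g$ of the group, lying beyond $f$ on that side, has a plane $H_g$ separating $p_{ef}$ from the chord. This proves (B). The separations are strict, so they survive perturbation.

Finally, refine the columns by Lemma 2.1. Call $e$ *exceptional* in a column if the closed column contains an endpoint of $e$, or a point where $L_e$ or $L_e^*$ meets $\mathcal H$. Call $(v,\sigma)$ exceptional if an edge at $v$ is exceptional in the column of the cell $\sigma$. There are at most $Cn$ exceptional pairs $(v,\sigma)$, where $C$ depends only on $|\mathcal H|$. We use Lemma 2.1 with $\eta=\varepsilon/C$.

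(2) *A function on each cell.* Let $\ell_e$ be $+1$ to the left of $H_e$ and $-1$ to the right. Let $\pi_v$ be $+1$ above $\Pi_v^*$ and $-1$ below. Let $\tau_v$ be $+1$ or $-1$ as the projection of $P$ turns left or right at $v$.

Put $\mu_v=0$ if $1-w_v\le2y_v+w_v$. Otherwise let $\mu_v$ be the value of $\ell_e\ell_{e'}$ inside $D_v$, where $e,e'$ are the edges at $v$. Define
$$\alpha_v=\tfrac18\tau_v\bigl((\pi_v-1)\ell_e\ell_{e'}+\mu_v\pi_v\bigr),\qquad\alpha=\sum_v\alpha_v.$$

Fix a cell $\sigma$ in a column $\Omega$. The sums over edges below run over those $e$ that are nonexceptional in $\Omega$ and have $H_e\cap\sigma\ne\emptyset$. Put $r_e=1,0,-1$ as $L_e$ passes above, through, or below $\sigma$. Define $r_e^*$ in the same way from $L_e^*$.

For an endpoint $v$ of $e$, put $\chi_{ve}=1$ if the part of $L_e$ in $\Omega$ lies on the ray from $v$ containing $e$, and $\chi_{ve}=-1$ otherwise. Then $\chi_{ve}=\tau_v\ell_{e'}$ on $H_e\cap\Omega$. The two values $\chi_{ve}$ belonging to $e$ sum to $2$ if $e$ meets $\Omega$, and to $0$ otherwise. Set
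$$u_\sigma=\tfrac14\sum_{e\text{ meets }\Omega}(1+r_e)\ell_e,\qquad\varphi_{v\sigma}=\alpha_v+\tfrac18\sum_{e\ni v}\chi_{ve}(1+r_e^*)\ell_e.$$
On $\sigma$ we have
$$\alpha+u_\sigma=\sum_v\varphi_{v\sigma}+\tfrac14\sum_{e\text{ meets }\Omega}(r_e-r_e^*)\ell_e.\tag{5.1}$$

Suppose that $(v,\sigma)$ is not exceptional. Call an edge $e$ at $v$ *present* if $L_e^*$ meets $\sigma$. If $e$ is absent, then $\pi_v=-r_e^*$ on $H_e\cap\sigma$, so $\varphi_{v\sigma}$ has no jump there. Comparing the remaining jumps gives
$$\varphi_{v\sigma}=\text{const}+\tfrac18\tau_v\pi_v(\hat\ell_e\hat\ell_{e'}+\mu_v).$$
Here $\hat\ell_e=\ell_e$ if $e$ is present, and otherwise $\hat\ell_e$ is the constant value of $\ell_e$ on $\Pi_v^*\cap\sigma$. If $\Pi_v^*$ misses $\sigma$, the function is constant.

The plane $\Pi_v^*$ and the vertical planes of the present edges cut $\overline\sigma$ into convex regions. Off these planes,
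$$\varphi_{v\sigma}=\text{const}+\tfrac14\sum\pm1_K$$
for the following regions $K$. If $\mu_v\ne0$, we use those with $\hat\ell_e\hat\ell_{e'}=\mu_v$. If $\mu_v=0$, color the regions by the sign of $\pi_v\hat\ell_e\hat\ell_{e'}$ and use those of one color. Either color is allowed.

When $\mu_v=0$ and only $e$ is present, we choose the color as follows. Consider the edges $f\in\Gamma(e)$ that cross $H_e$ in $\sigma$. Between $H_e$ and $\Pi_v^*$, the line $L_f$ has a color, determined by comparing $\theta_e(f)$ with the slope of $\Pi_v$. We take the majority color.

Four such edges with slopes alternately above and below that of $\Pi_v$ contradict Lemma 4.3(a). So for each $c>0$ and almost all $(v,e)$, at most two cells contain $cn$ edges of each color. Each cell meets at most $\eta n$ edges. Hence there are $O(\varepsilon n^2)$ minority cases in all.

For exceptional $(v,\sigma)$, expand $\varphi_{v\sigma}$ over all regions of its three planes. Expand the last sum in (5.1) using half-spaces. We have now written $\alpha+u_\sigma=\text{const}+\sum c_K1_K$. Round the sets $K$ by Lemma 2.2, and put
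$$\psi_\sigma=\text{const}+\sum c_K1_{K'}.$$
With a small enough rounding parameter, the values of $|\alpha+u_\sigma-\psi_\sigma|$ near the punctures sum to $O(\varepsilon n^2)$. So do the endpoint errors in (2.1).

(3) *The jumps of $\psi_\sigma$ along $P$.* We bound
$$\sum_\sigma\sum_K|c_K|\sum_f\operatorname{var}_{f\cap\overline\sigma}(K').\tag{5.2}$$

Exceptional pairs $(v,\sigma)$ contribute $O(\varepsilon n^2)$. So does the last sum in (5.1). Indeed, if $f$ crosses $H_e$ in a cell where $r_e\ne r_e^*$, then that cell meets the segment $p_{ef}p_{ef}^*$ without containing it. This is excluded by (A) or by stability, with $O(\varepsilon n^2)$ exceptions.

Now fix $(v,f)$ and sum over the nonexceptional cells. Pairs with $f$ collinear with an edge at $v$ contribute $O_*(n)$ in all, since a line crosses the boundary of a convex set at most twice. Every other pair contributes $O(1)$, apart from the endpoint errors. So we may discard $O(\varepsilon n^2)$ pairs, and assume that:

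- none of the exceptions above occurs;
- the crosscut of $f$ lies in $D_v$ if $f\in B_v$;
- each $U_{vef}$ misses the planes of the arrangement and the boundedly many planes that define the roundings;
- when $ef$ is tight, the part of $L_f$ between $H_e$ and $\Pi_v^*$ contains no endpoint of $f$, as Lemma 4.2(b) allows.

We claim that the contribution of $(v,f)$, in units of $\frac14$, is at most the following.

| | $f\in Z_v$ | $f\in I_v$ | $f\in O_v$ | $f\in B_v$ |
|---|---|---|---|---|
| $\mu_v=0$ | 1 | 1 | 0 | 1 |
| $\mu_v\ne0$ | 0 | 2 | 1 | 0 |

Before rounding, crossing the vertical plane of a present edge costs $1$. By (A), this happens only for an edge tight with $f$. Crossing $\Pi_v^*$ costs $1$ if $\mu_v=0$. If $\mu_v\ne0$, it costs $2$ inside $D_v^*$ and nothing outside. This gives the first two columns.

Suppose that $ef$ is tight and that $f\cap K\subset U_{vef}$ for one of our regions $K$. Then $f$ misses $K'$. Otherwise $U_{vef}$ would lie in the interior of $K'$, although it contains the point $p_{ef}^*$, which is not interior to $K$. So rounding removes both crossings of $f$ with $\partial K$.

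Let $f\in O_v$. By (B), only one edge is present in the relevant cell. If $\mu_v=0$, the short part of $f$ between the two planes has the chosen color, and the cost falls from $2$ to $0$. If $\mu_v\ne0$, the cost is either $1$ already or falls from $3$ to $1$.

Let $f\in B_v$. It crosses all three planes in one cell, or none of them. If $\mu_v=0$, its two short parts have opposite colors, and the cost falls from $3$ to $1$. If $\mu_v\ne0$, it lies over $D_v$ exactly between $H_e$ and $H_{e'}$, so all its crossings disappear. This proves the claim.

Thus (5.2) is at most the bound asserted for $N$.

(4) *Directions of the curtains.* On $\sigma$ put
$$G=\tfrac14\sum_{e\text{ meets }\sigma}\omega(e)\ell_e.$$
Given a small $\lambda>0$, round these half-spaces to obtain a function $G'$. It satisfies $|G-G'|=O(\lambda^2n)$ on $P$, and its total variation along $P$ is $O_*(n^2)$, with a constant independent of $\lambda$.

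Let $F(t)$ be the distance from $t$ to $t_0+2\lambda n\mathbb Z$. At each point, take the linear piece of $F$ that is valid at $G'$ and evaluate it at $G$. Call the result $\widetilde G$. Locally it equals $\pm G+\text{const}$, and on $P$ it is within $O(\lambda^2n)$ of $F(G)$.

By averaging over $t_0$, we may assume that the linear piece changes $O_*(n/\lambda)$ times along $P$. Each change causes a jump of size $O(\lambda^2n)$. On $\partial\sigma$ we have $|\widetilde G|=O(\lambda n)$ at the punctures. These quantities total $O_*(\lambda n^2)$, which is at most $\varepsilon n^2$ for small $\lambda$.

Refine the arrangement by the planes of all the roundings. Put
$$\Phi=u_\sigma-\psi_\sigma\pm\widetilde G$$
on $\sigma$, with one global choice of sign, and put $\Phi=0$ outside the box. In a refined cell, each $\ell_e$ has coefficient $0$ or $\frac12$ in $\Phi$. So adding a constant in $[0,1)$ on each refined cell makes $\Phi$ integer valued.

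Let $C_0$ be the sum of all the downward curtains in the box, completed by a chain in the bottom face so that $\partial C_0=P$. Orient space so that the boundary of the left side of $H_e$ agrees with $e^\downarrow$. Then $C_0-\partial\Phi$ is a curtain chain.

Exceptional edges keep their downward curtains. Any other edge has curtains only within the original cells that it meets. In each refined cell, these point up for one value of $\omega$ and down for the other.

The flux at a puncture is the jump of $\Phi$ there. Since $\alpha$ is the same function on both sides of a face of the original arrangement, steps (2) and (3) and the estimate for $\widetilde G$ give the bound on $N$.

By (A), stability and Lemma 4.3(b), all but $O(\varepsilon n^2)$ of the crossings where curtains meet are tight, lie in one refined cell, and have oppositely directed curtains. Such a crossing is a clasp for one choice of the global sign, and its curtains are disjoint for the other. Hence $Y=O(\varepsilon n^2)$, and the better choice of sign gives the bound on $X$. ∎

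**Proof of Theorem 1.1.** If the theorem fails, take a sequence of counterexamples with $n\to\infty$ and pass to the subsequence of Lemma 4.1. We have
$$\frac1n\sum_v(2x_v+w_v)=4T$$
and
$$\min(1-w_v,\ 2y_v+w_v)=1-(2x_v+w_v)+\min(2x_v,\ 1-2z_v).$$
Apply Propositions 3.1 and 5.1, and let $\varepsilon\to0$. This gives
$$\frac{t(P)}{n^2}\le\frac72T+\frac23(1-4T+L)+o(1)=\frac23+\frac{5T+4L}6+o(1).$$
By Lemma 4.5, the right side is at most $\frac23+\frac38+o(1)=\frac{25}{24}+o(1)$. This is a contradiction. ∎

**Proof of Theorem 1.2.** Boundedly many horizontal planes meet the segments of all crossings whose edges are at distance at least $\rho$. By stability, only $o(n^2)$ of these crossings are tight. The hypothesis therefore gives $T_0=o(1)$. Proposition 5.1 always gives $N\le\frac14n^2+O(\varepsilon n^2)$. So Proposition 3.1 yields $t(P_n)\le\frac23n^2+o(n^2)$ along a subsequence of every subsequence, which suffices. ∎

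**Remark.** The exact value of $\gamma$ remains open, as does the question in [6] of whether the upper limit defining it is a limit. We do not expect $25/24$ to be sharp. The term $L$ comes only from edges that are tight with two consecutive edges. When it is negligible, the bound $T\le\frac14+o(1)$ from Lemma 4.3 gives the constant $7/8$.

## References

1. B. Chazelle, Convex partitions of polyhedra: a lower bound and worst-case optimal algorithm, *SIAM J. Comput.* 13 (1984), 488–507.
2. B. Chazelle, Cutting hyperplanes for divide-and-conquer, *Discrete Comput. Geom.* 9 (1993), 145–158.
3. H. Federer and W. H. Fleming, Normal and integral currents, *Ann. of Math.* 72 (1960), 458–520.
4. S. Fisk, A short proof of Chvátal's watchman theorem, *J. Combin. Theory Ser. B* 24 (1978), 374.
5. A. Frieze and R. Kannan, Quick approximation to matrices and applications, *Combinatorica* 19 (1999), 175–220.
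6. J. Hass and J. C. Lagarias, The minimal number of triangles needed to span a polygon embedded in $\mathbb R^d$, in *Discrete and Computational Geometry: The Goodman–Pollack Festschrift*, Springer, 2003, 509–526; arXiv:math/0211364.
7. J. Hass, J. Snoeyink and W. P. Thurston, The size of spanning disks for polygonal curves, *Discrete Comput. Geom.* 29 (2003), 1–17.
8. N. Rubin, On lines crossing pairwise intersecting convex sets in three dimensions, arXiv:2601.17913 (2026).
9. H. Seifert, Über das Geschlecht von Knoten, *Math. Ann.* 110 (1934), 571–592.
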